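\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Prop}[Theo]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Theo]{Remark}

\begin{document}

\centerline{\Large\bf The minority species in one-dimensional}
\smallskip
\centerline{\Large\bf aggregation with annihilation}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}

Random walks of several species move on $\bZ$. Two walks that meet merge if they belong to the same species, and annihilate otherwise. For equal jump rates we prove that any initial advantage of one species, however small, forces the density of each other species to be asymptotic to a constant times $t^{-3/2}$. The mass of a surviving minority particle has a limit law. For two species with unequal rates we prove the corresponding result, with the continuously varying exponent of Fisher and Gelfand, for all initial densities above a threshold.

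\section{Introduction}

The subject of this paper is the {\it aggregation-annihilation process} on $\bZ$. At time $0$ the sites are filled independently with particles of unit mass, each belonging to one of finitely many species. The particles perform simple random walks. When two particles of the same species meet, they become one particle carrying the sum of their masses. When two particles of different species meet, both disappear. We ask how fast a species dies out if it starts in the minority.

Processes of this kind were studied by Krapivsky \cite{Kr93}, Sokolov and Blumen \cite{SB94}, and Ben-Naim and Krapivsky \cite{BK95}. They lie between two well understood systems. With one species we have coalescing random walks, whose density is asymptotic to $(\pi t)^{-1/2}$; see \cite{BG80}. With two species and no merging, the minority decays like a stretched exponential; see \cite{BL91}. When both reactions are present, the rate equations give $t^{-2}$ for the minority, but they are not valid in one dimension.

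The picture in the physics literature is that the majority eventually behaves like coalescing random walks, in which each minority particle is an isolated impurity. An impurity survives as long as it avoids its two neighbours. If they jump at rate $1$ and it jumps at rate $\lambda$, this has probability of order $t^{-\theta}$, where
\begin{equation}\label{theta}
\theta=\theta(\lambda):=\frac{\pi}{2\arccos\big(\lambda/(1+\lambda)\big)};
\end{equation}
see Fisher and Gelfand \cite{FG88}. Note that $\theta>1$ and $\theta(1)=3/2$. One therefore expects the minority density to be of order $t^{-\theta}$.

The closest rigorous work that we know of is by Ahn, Junge, Lyu, Reeves, Richey and Sivakoff \cite{AJ}. They describe a phase transition in the initial density for two-species systems on transitive unimodular graphs, and estimate occupation times. In the symmetric case they show that the total density is asymptotic to $2/3$ of that of coalescing random walks. As far as we know, the decay law of the minority on $\bZ$ has not been proved.

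There are two obstacles. First, merging destroys the conservation of the difference of the densities, so it is not clear that a small initial advantage persists. Second, the survival of a minority particle is a rare event. Conditionally on it, the particle might be protected by other minority particles, which would change the exponent.

We prove the predicted law for equal jump rates, any number of species and any initial advantage (Theorem \ref{main}). We obtain asymptotic equivalence, and a limit law for the mass. For two species with unequal rates the same conclusions hold, with exponent (\ref{theta}), on an open interval of initial densities which is characterized by a criterion at a single time (Theorem \ref{unequal}). We do not locate the end point of this interval when $\lambda\ne1$.

For the first obstacle we condition on the underlying coalescing walks, a classical device (see \cite{Ar81}), and study a recursion on the tree of mergers. For the second we use an induction on time scales. It shows that two nearby minority particles are polynomially rarer than one, so that protection changes only the constant.

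Section 2 constructs the process and collects facts on random walks. Section 3 states the result for equal rates and shows that the majority takes over. The induction is carried out in Section 4, and the exact asymptotics are derived in Section 5. Unequal rates are treated in Section 6.

\section{Coalescing random walks and the particle system}

Fix $q\ge2$, $\lambda>0$, and $p_1,\dots,p_q>0$ with $\sum_jp_j\le1$. Initially each site independently holds a particle of species $j$ with probability $p_j$, and is otherwise empty. We call the particles of species $1$ {\it hosts}, and all the others {\it rivals}. Hosts jump at rate $1$ and rivals at rate $\lambda$.

To each ordered pair of neighbouring sites attach independent Poisson processes of $1$-arrows and $2$-arrows, of rates $1/2$ and $\lambda/2$. Write $\phi^i_{s,t}(x)$ for the position at time $t$ of the path that starts from $x$ at time $s$ and follows the $i$-arrows. For each $i$ these paths are coalescing random walks, and $\phi^i_{s,t}$ is non-decreasing. Hosts follow the $1$-arrows, rivals follow the $2$-arrows, and particles react as soon as they share a site. The {\it line} of a particle continues through mergers and ends when it is annihilated. Let $(\cF_t)$ be the filtration generated by the initial state and the arrows.

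Let $\xi_t(x)\in\{0,\dots,q\}$ be the species at $x$ at time $t$, with $0$ for an empty site. Put
\[
\rho_j(t):=\bP\{\xi_t(0)=j\},\qquad r(t):=\sum_{j\ge2}\rho_j(t).
\]
Let $\rho_{j,m}(t)$ be the probability that the origin holds a particle of species $j$ and mass $m$. We often compare densities by sending a particle to one of its ancestors. This is justified by translation invariance, that is, by the mass transport principle. In particular, $r$ is non-increasing.

By ergodicity there are always hosts on both sides of every site. The nearest hosts to the left and to the right of a rival are its {\it flanks}. Since particles cannot pass each other, the line of a flank remains a flank until it or the rival is annihilated.

Throughout, $c$ and $C$ are positive constants that may change from line to line. If an adapted process $Z$ jumps by $+1$ and by $-1$ at equal rates, bounded by $1+\lambda$, then the exponential martingale gives
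\begin{equation}\label{disp}
\bP\Big\{\sup_{s\le t}|Z_s-Z_0|\ge L\Big\}\le2\exp\Big\{-\frac{cL^2}{t+L}\Big\}.
\end{equation}

Let $Y_-\le Y_+$ be coalescing walks of rate $1$ on $\bZ+\frac12$, started at $-\frac12$ and $\frac12$. The self-duality of coalescing walks says that, for $A\subset\bZ$,
\begin{equation}\label{dual}
\bP\{0\in\phi^1_{0,t}(A)\}=\bP\{A\cap[Y_-(t),Y_+(t)]\ne\emptyset\}.
\end{equation}
This classical identity is the one-box case of Lemma 2.2 in \cite{Zh07}. In particular,
\begin{equation}\label{dens}
\rho_1(t)\le d(t):=\bP\{0\in\phi^1_{0,t}(\bZ)\}\sim(\pi t)^{-1/2}.
\end{equation}
We also need Lemma 1 of \cite{Ar81}:
\begin{equation}\label{neg}
\bP\{x,y\in\phi^1_{0,t}(\bZ)\}\le d(t)^2,\qquad x\ne y.
\end{equation}

Now consider $k\ge3$ independent simple random walks with positive jump rates $\lambda_1,\dots,\lambda_k$, listed from left to right. Let $g=(g_1,\dots,g_{k-1})$ be their initial gaps, which are positive integers, and put $|g|:=\sum_ig_i$. Write $Q(g,t)$ for the probability that no two of them meet by time $t$.

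\begin{Lemma}\label{cone}
There exist $\alpha=\alpha(\lambda_1,\dots,\lambda_k)$, a positive function $V$ and a constant $C$ such that
\[
\lim_{t\to\infty}t^\alpha Q(g,t)=V(g)\qquad\text{and}\qquad Q(g,t)\le\big(C|g|^2/t\big)^\alpha .
\]
For equal rates $\alpha=k(k-1)/4$. Moreover, $\alpha(1,\lambda,1)=\theta$ and $\theta':=\alpha(1,\lambda,\lambda,1)>\theta$.
\end{Lemma}

\begin{proof}
The jump chain of the gaps is a centred random walk with bounded steps, killed on leaving the open orthant. A linear map makes its covariance the identity and turns the orthant into a convex cone. Let $2\alpha$ be the degree of the positive harmonic function of this cone that vanishes on the boundary. We use Theorems 1 and 3 of \cite{DW15}. The first says that the probability of surviving $n$ steps is asymptotic to a multiple of $n^{-\alpha}$. The multiple is positive because the walk can go from $g$ arbitrarily deep into the cone. The second says that, given survival, the position divided by $\sqrt n$ converges to a law with a positive density on the cone.

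The number of steps by time $t$ is Poisson, so the first assertion follows. Put ${\bf1}:=(1,\dots,1)$. Started from ${\bf1}$, the chain survives $n^2$ steps and ends with all gaps at least $n$ with probability at least $cn^{-2\alpha}$. Since $Q$ is non-decreasing in $g$, taking $n=|g|$ gives
\[
c|g|^{-2\alpha}Q(g,t)\le Q({\bf1},t)\le Ct^{-\alpha}.
\]

For equal rates the harmonic function is the Vandermonde determinant. For rates $(1,\lambda,1)$ the two gaps have correlation $-\lambda/(1+\lambda)$. The cone is then a wedge of angle $\arccos(\lambda/(1+\lambda))$, which gives (\ref{theta}). For rates $(1,\lambda,\lambda,1)$ the orthant is strictly contained in $\{g_1>0,\,g_2+g_3>0\}$, whose image is the product of that wedge and a line. The degree is a strictly increasing function of the principal Dirichlet eigenvalue of the spherical section of the cone. So $\theta'>\theta$ by strict domain monotonicity.
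\end{proof}

The next lemma shows that replacing the walks a few times does not change the exponent.

\begin{Lemma}\label{restart}
Let $1\le S\le T$, $D\ge1$ and $\alpha>0$. Let $S=\sigma_0\le\sigma_1\le\cdots$ be stopping times, and let $G_i\in\cF_{\sigma_i}$ be subsets of $\{\sigma_i<\infty\}$. Suppose that, on $G_i$,
\[
\bP\{\sigma_{i+1}-\sigma_i\ge v\mid\cF_{\sigma_i}\}\le(D\sigma_i/v)^\alpha,\qquad v>0.
\]
Let $E$ be the event that, for some $n\le K$, all of $G_0,\dots,G_n$ occur and $\sigma_n\le T<\sigma_{n+1}$. Then
\[
\bP\{E\mid\cF_S\}\le(K+1)\big[(4D)^\alpha(1+\log_2T)\big]^{K+1}(S/T)^\alpha .
\]
\end{Lemma}

\begin{proof}
Fix $n$, and fix $s_1,\dots,s_n\in\{S,2S,4S,\dots\}\cap[S,T]$. Put $s_0:=S$ and $s_{n+1}:=T$. On $G_i\cap\{s_i\le\sigma_i<2s_i\}$ we have
\[
\bP\{\sigma_{i+1}\ge s_{i+1}\mid\cF_{\sigma_i}\}\le(4Ds_i/s_{i+1})^\alpha .
\]
Indeed, this is trivial if $s_{i+1}<4s_i$, and otherwise we take $v=s_{i+1}/2$. The product of these bounds over $0\le i\le n$ is $(4D)^{\alpha(n+1)}(S/T)^\alpha$. Now sum over $(s_i)$ and $n$.
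\end{proof}

Influence can travel along both kinds of arrows. Nevertheless it spreads only diffusively.

\begin{Lemma}\label{local}
For $t,L\ge1$ and $x\in\bZ$ there is a random variable $\xi^L_t(x)$, determined by the initial state and the arrows within distance $L$ of $x$, such that
\[
\bP\{\xi_t(x)\ne\xi^L_t(x)\}\le Ct\exp\Big\{-\frac{cL^2}{t+L}\Big\}.
\]
The constants depend only on $\lambda$.
\end{Lemma}

\begin{proof}
Ignore the masses. Run two systems with the same arrows, from states that differ by one extra particle. If the extra particle meets a common particle of its own species, the systems become equal. If it meets one of another species, the site becomes empty in one system, and the common particle becomes an extra particle of the other. So there is at most one discrepancy at any time, and its position satisfies (\ref{disp}).

Start with only the particles within distance $L/2$ of $x$, and add the others one at a time. The value at $(x,t)$ almost surely depends on finitely many initial sites. Hence it changes in this procedure with probability at most
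\[
\sum_{n>L/2}4\exp\{-cn^2/(t+n)\}.
\]
Define $\xi^L_t(x)$ by using only the particles within distance $L/2$ and the arrows within distance $L$. By (\ref{disp}) and monotonicity of the flows, the deleted arrows matter with probability at most $C\exp\{-cL^2/(t+L)\}$.
\end{proof}

\section{Equal jump rates}

Our main result is the following. Its proof is completed in Section 5.

\begin{Theo}\label{main}
Suppose that $\lambda=1$ and that $p_1>p_j$ for all $j\ge2$. Then $\rho_1(t)\sim(\pi t)^{-1/2}$. For each $j\ge2$ the limits
\[
C_j:=\lim_{t\to\infty}t^{3/2}\rho_j(t),\qquad C_{j,m}:=\lim_{t\to\infty}t^{3/2}\rho_{j,m}(t)
\]
exist, and $0<C_j=\sum_mC_{j,m}<\infty$.
\end{Theo}

In this section $\lambda=1$, and we let all particles follow the $1$-arrows. This does not change the law of the process. We also allow ties, and assume that for some $1\le k\le q$
\[
p_1=\dots=p_k>p_j\quad\text{for all }j>k.
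\]

Condition on the arrows. If $x\in\phi^1_{0,t}(\bZ)$, the paths that end at $(x,t)$ form a finite binary tree whose leaves are initial sites. Each vertex carries a state in $\{0,\dots,q\}$, namely the content of that path just after the merger. Write $(e,a_1,\dots,a_q)$ for its conditional law. The states of the two children of a vertex are independent. If their laws are $(e,a_j)$ and $(e',a'_j)$, then the law of the parent is given by
\begin{equation}\label{rec}
a^\circ_j=a_ja'_j+a_je'+ea'_j .
\end{equation}
Call a tree {\it $n$-deep} if all its leaves are at distance at least $n$ from the root.

\begin{Lemma}\label{tree}
As $n\to\infty$, uniformly over $n$-deep trees, the law at the root satisfies $a_j\to1/(2k-1)$ for $j\le k$ and $a_j\to0$ for $j>k$. If $k=1$, then $1-a_1\le C\exp\{-c2^{n/2}\}$.
\end{Lemma}

\begin{proof}
Choose $\kappa<1$ with $p_j\le\kappa p_1$ for $j>k$. By (\ref{rec}) and induction, every vertex satisfies $a_1=\dots=a_k=:a$ and $a_j\le\kappa a$ for $j>k$. Hence $e\ge1-qa$ and $a+e\ge1/q$.

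We claim that $a\ge c_0:=\min\{p_1,1/(2q^2)\}$ at every vertex. If $a\ge1/(2q)$, then $a^\circ\ge a(a'+e')\ge1/(2q^2)$, and similarly if $a'\ge1/(2q)$. Otherwise $e,e'\ge1/2$, so $a^\circ\ge(a+a')/2$. The claim follows by induction.

If $a_j\le ya$ and $a'_j\le ya'$ with $y\le\kappa$, then
\[
a_j^\circ\le y\big(a^\circ-(1-y)aa'\big)\le\chi ya^\circ,\qquad\chi:=1-(1-\kappa)c_0^2 .
\]
So $b:=\sum_{j>k}a_j\le q\chi^n$ at the root of an $n$-deep tree.

Put $z:=1-(2k-1)a$. Since $c_0\le a\le1/k$, we have $|z|\le z_0:=\max\{1-c_0,1-1/k\}<1$. Substituting $e=1-ka-b$ in (\ref{rec}) gives
\begin{equation}\label{zrec}
z^\circ=zz'+(2k-1)(ab'+a'b).
\end{equation}
Let $Z_n$ be the supremum of $|z|$ over roots of $n$-deep trees. Then $Z_n$ is non-increasing and $Z_{n+1}\le z_0Z_n+C\chi^n$. So $Z_n\to0$.

Finally let $k=1$, so that $z=1-a$. A vertex can carry a rival only if neither child carries a host. Thus $b^\circ\le zz'$, and (\ref{zrec}) yields
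\[
Z_{n+2}\le Z_{n+1}^2+2Z_n^2\le3Z_n^2 .
\]
Since $Z_n\to0$, the last assertion follows.
\end{proof}

\begin{Prop}\label{first}
We have $\rho_j(t)\sim(2k-1)^{-1}(\pi t)^{-1/2}$ for $j\le k$, and $\rho_j(t)=o(t^{-1/2})$ for $j>k$. If $k=1$, then $r(t)\le t^{-3/2+o(1)}$.
\end{Prop}

\begin{proof}
Consider the coalescing paths started from all of $\bZ$. Let $M_t$ be the number of mergers undergone by the path from $0$ up to time $t$, and put $K:=\lfloor\sqrt{\log t}\rfloor$. We first show that
\begin{equation}\label{few}
\bP\{M_t\le K\}\le t^{-3/2+o(1)}.
\end{equation}

Apply (\ref{disp}) at dyadic times. Outside an event of probability $O(t^{-2})$, every path started in $[-t,t]$ is within $\sqrt u\log^2t$ of its starting point at every time $u\in[1,t]$. The two neighbours of the path from $0$ are then within $\sqrt u\log^3t$ of each other at each such $u$.

Let $\sigma_0:=1$, and let $\sigma_1,\sigma_2,\dots$ be the later merger times of the path from $0$. Let $G_i$ be the event that $\sigma_i\le t$ and that the above bound on the neighbours holds at time $\sigma_i$. Until $\sigma_{i+1}$, the path and its two neighbours move independently. By Lemma \ref{cone}, Lemma \ref{restart} applies with $\alpha=3/2$ and $D=C\log^6t$. Its prefactor is $\exp\{O(K\log\log t)\}=t^{o(1)}$. This proves (\ref{few}).

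The depth of the leaf $0$ in its tree is $M_t$. So the density of trees at time $t$ that are not $K$-deep is at most $\bP\{M_t\le K\}$. The proposition now follows from Lemma \ref{tree} and (\ref{dens}), because $\exp\{-c2^{K/2}\}$ decays faster than any power of $t$.
\end{proof}

\begin{Rem}
For $k=q=2$, Proposition \ref{first} recovers on $\bZ$ the factor $2/3$ found in \cite{AJ}.
\end{Rem}

\section{A criterion for domination}

In this section and the next, $\lambda$ and $(p_j)$ are arbitrary. Fix $0<\eta\le1/10$. We say that $H(t)$ holds if
\begin{equation}\label{H}
r(t)\le t^{-1/2-\eta}\qquad\text{and}\qquad\rho_1(t)\ge\frac{t^{-1/2}}{\log t}.
\end{equation}
We are going to show that this property reproduces itself. Given $t$, put
\[
\Lambda:=\log t,\quad S:=t^{1+\eta/4},\quad T:=t^{1+\eta},\quad w:=t^{1/2+2\eta/3},\quad\ell(u):=\sqrt u\,\Lambda^2 .
\]
Note that $\sqrt T\Lambda^{4}=o(w)$. A quantity is {\it negligible} if it decays faster than any power of $t$. In the next two lemmas the estimates depend only on $\lambda$, $\eta$ and the exponent $b$, and not on $(p_j)$.

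\begin{Lemma}\label{good}
For every $b>0$ there is an integer $K$ with the following property. If $t$ is large and $H(t)$ holds, then with probability at least $1-t^{-b}$ all of the following are true.
\begin{enumerate}[(i)]
\item $|\phi^i_{s,u}(x)-x|\le\ell(u)$ for $i=1,2$, $s\in\{t,S\}$, $u\in[s,T]$ and $|x|\le5w$.
\item At time $t$, every interval of length $\sqrt t\Lambda^7$ in $[-4w,4w]$ contains a host.
\item At time $S$, there are at most $K$ rivals in $[-3w,3w]$.
\item At each time $u\in[S,T]$, every interval of length $\sqrt u\Lambda^4$ in $[-w,w]$ contains a host.
\end{enumerate}
\end{Lemma}

\begin{proof}
By (\ref{disp}) at dyadic times, (i) fails with negligible probability. Since the flows are monotone, (i) also keeps the paths started outside $[-5w,5w]$ away from $[-4w,4w]$.

Let $N$ be the number of hosts at time $t$ on $\lceil\sqrt t\rceil$ given consecutive sites. Then $\bE[N]\ge1/\Lambda$ by (\ref{H}), and $\bE[N^2]\le C$ by (\ref{dens}) and (\ref{neg}). Hence $\bP\{N>0\}\ge c\Lambda^{-2}$. An interval as in (ii) contains $c\Lambda^5$ such blocks at mutual distances at least $3\ell(t)$. By Lemma \ref{local} they are independent up to a negligible error. So (ii) fails with negligible probability.

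By Lemma \ref{local} again, the probability that $[-4w,4w]$ contains $m$ rivals at time $t$, at mutual distances at least $3\ell(t)$, is at most
\[
(9w\,r(t))^m\le9^mt^{-m\eta/3}
\]
plus a negligible term. Fix $m$ so that this is $o(t^{-b})$. Outside this event, the rivals in $[-4w,4w]$ are covered by $m$ intervals $J_1,\dots,J_m$ of length $6\ell(t)$.

By Lemma \ref{cone}, the probability that some $k$ sites of $[-4w,4w]$, all within $6\ell(t)$ of each other, have distinct images under $\phi^2_{t,S}$ is at most
\[
(9w)^k\Big(\frac{C\ell(t)^2}{S-t}\Big)^{k(k-1)/4}\le t^{k-\eta k(k-1)/16+o(1)}.
\]
Fix $k$ so that this is $o(t^{-b})$. Outside the events excluded so far, (iii) holds with $K:=mk$. We show that (iv) then holds as well.

A host in $[-3w,3w]$ at time $t$, at distance more than $2\ell(S)$ from all the $J_i$, is alive at time $S$ by (i). Since $m$ is fixed and $\sqrt t\Lambda^7=o(\sqrt S)$, it follows from (i) and (ii) that the set $A$ of hosts at time $S$ meets every interval of length $\sqrt S\Lambda^3$ in $[-2w,2w]$. Therefore $\phi^1_{S,u}(A)$ meets every interval of length $2\sqrt u\Lambda^3$ in $[-w,w]$.

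If a point of $\phi^1_{S,u}(A)\cap[-w,w]$ holds no host at time $u$, then an annihilation took place after time $S$ on a path leading to it. Distinct points require distinct annihilations. Each of these ends the line of at least one of the rivals in (iii). So there are at most $K$ such points, and (iv) follows.
\end{proof}

\begin{Lemma}\label{step}
Fix $b>2$, and suppose that $H(t)$ holds. As $t\to\infty$, uniformly in $u\in[S,T]$,
\begin{align}
\rho_1(u)&=(1+o(1))(\pi u)^{-1/2},\label{s1}\\
r(u)&\le t^{o(1)}r(S)(S/u)^\theta+t^{-b}.\label{s2}
\end{align}
Let $E_x$ be the event that $0$ and $x$ hold rivals at time $S$ whose lines are alive and distinct at time $T$. Then
\begin{equation}\label{s3}
\sum_{0<x\le\sqrt S\Lambda^3}\bP\{E_x\}\le t^{o(1)}r(S)(S/T)^{\theta'}+t^{1-b}.
\end{equation}
\end{Lemma}

\begin{proof}
Let $A$ now be the set of hosts at time $t$. By (\ref{dual}) and Lemma \ref{good}(ii),
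\[
\bP\{0\in\phi^1_{t,u}(A)\}\ge\bP\{Y_+(u-t)-Y_-(u-t)\ge\sqrt t\Lambda^7\}-2t^{-b}.
\]
The right side is $(1+o(1))(\pi u)^{-1/2}$ by the reflection principle, since $\sqrt t\Lambda^7=o(\sqrt u)$. The density of points of $\phi^1_{t,u}(A)$ that hold no host is at most the density of annihilations after time $t$. This is at most $r(t)=o(T^{-1/2})$. Together with (\ref{dens}) we get (\ref{s1}).

Next, $r(u)$ is at most the probability that the origin holds a rival at time $S$ whose line is alive at time $u$. Follow this line. Put $\sigma_0:=S$, and let $\sigma_{i+1}$ be the first time after $\sigma_i$ at which the line or one of its flanks is annihilated. Once the line has ended, the remaining $\sigma_i$ are infinite. Let $G_i$ be the event that $\sigma_i\le u$, that the line is alive at time $\sigma_i$, and that its flanks are then within $3\sqrt{\sigma_i}\Lambda^4$ of each other.

Consider the three paths started at time $\sigma_i$ from the rival and its flanks. They are independent walks with rates $(1,\lambda,1)$ until two of them meet, and $\sigma_{i+1}$ occurs no later than this meeting. So Lemma \ref{restart} applies, with $\alpha=\theta$, $D=C\Lambda^8$ and $u$ in place of $T$.

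Suppose that the line is alive at time $u$, and that (i)--(iv) of Lemma \ref{good} hold. Every annihilation of a flank ends the line of one of the rivals in (iii), so there are at most $K$ such annihilations. By (i) and (iv), $G_i$ occurs whenever $\sigma_i\le u$. Thus the event $E$ of Lemma \ref{restart} occurs, and (\ref{s2}) follows.

For (\ref{s3}) follow four particles: the two rivals, the left flank of the left one, and the right flank of the right one. Let $\sigma_{i+1}$ be the first time after $\sigma_i$ at which one of the four is annihilated or the rivals meet. In $G_i$ require that the rivals be alive and distinct, with the same bound on the two outer particles. Lemma \ref{restart} now applies with $\alpha=\theta'$. Property (iii) is $\cF_S$-measurable, and the expected number of rivals at positive sites $x\le\sqrt S\Lambda^3$, on the event that (iii) holds and the origin holds a rival, is at most $Kr(S)$. The failure of (i)--(iv) contributes at most $\sqrt S\Lambda^3t^{-b}\le t^{1-b}$ to the sum.
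\end{proof}

Write
\[
R(t):=\sum_{0<x\le\sqrt t\log^5t}\bP\{0\text{ and }x\text{ hold rivals at time }t\}
\]
for the density of pairs of nearby rivals.

\begin{Prop}\label{crit}
There is $t_0=t_0(\eta,\lambda)$ with the following property. If $H(t)$ holds for one $t\ge t_0$, then it holds for all large $t$. Moreover, for some $\delta>0$,
\[
\rho_1(t)\sim(\pi t)^{-1/2},\qquad r(t)\le t^{-\theta+o(1)},\qquad R(t)=O(t^{-\theta-\delta}).
\]
\end{Prop}

\begin{proof}
Take $b=2\theta+4$ in Lemma \ref{step}. Suppose that $H(t)$ holds, and let $u=t^{1+y\eta}$ with $3/4\le y\le1$. Since $r(S)\le r(t)$ and $\theta>1$, (\ref{s2}) gives
\[
r(u)\le t^{-1/2-\eta-(y-1/4)\eta+o(1)}.
\]
For large $t$ this is at most $u^{-1/2-\eta}$, because $y(1/2-\eta)\ge3/10>1/4$. By (\ref{s1}), $H(u)$ holds. Iterating, we obtain $H(t^a)$ for all $a\in[(1+3\eta/4)^n,(1+\eta)^n]$ and all $n\ge1$. These intervals cover a half-line. So $H$ holds at all large times, and (\ref{s1}) gives the asymptotics of $\rho_1$.

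We can now apply Lemma \ref{step} for every large $T$, with $S=T^\gamma$ and $\gamma:=(1+\eta/4)/(1+\eta)$. Note that $9/10<\gamma<1$. Put $\beta:=\liminf_{t\to\infty}(-\log r(t)/\log t)$. By (\ref{s2}),
\[
\beta\ge\min\{\gamma\beta+(1-\gamma)\theta,\ \theta+1\}.
\]
Hence $\beta\ge\theta$.

Finally, send each pair counted by $R(T)$ to a pair of ancestors at time $S$. By (\ref{s3}), ancestors at distance at most $\sqrt S\Lambda^3$ contribute at most
\[
T^{-\gamma\theta-(1-\gamma)\theta'+o(1)}+T^{-\theta-1}.
\]
By (\ref{disp}), ancestors at distance more than $2\sqrt T\log^5T$ contribute a negligible amount. By Lemma \ref{local}, the remaining ones contribute, up to a negligible term, at most
\[
2\sqrt T(\log^5T)\,r(S)^2\le T^{1/2-2\gamma\theta+o(1)}.
\]
Since $\theta'>\theta$ and $(2\gamma-1)\theta>1/2$, the bound on $R$ follows.
\end{proof}

\section{Exact asymptotics}

Throughout this section we assume that $H(t)$ holds for some $t\ge t_0$, and we take $\delta$ from Proposition \ref{crit}.

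We say that a rival is {\it disturbed} when it meets another rival, or when another rival annihilates one of its flanks. Suppose that the origin holds a rival at time $v$. Let $N_v$ be the number of times its line is disturbed during $(v,2v]$. Let $\Gamma_v$ be the largest distance between its flanks while the line is alive during $[v,2v]$. If the origin holds no rival at time $v$, put $N_v=\Gamma_v=0$.

\begin{Lemma}\label{dist}
For all large $v$, the variable $\Gamma_v$ has finite moments of all orders, and
\[
\bE[N_v]\le v^{-\theta-\delta/2},\qquad\bE\big[N_v(\Gamma_v+1)^{2\theta}\big]\le v^{-\delta/2}.
\]
\end{Lemma}

\begin{proof}
At a disturbance the other rival is either annihilated or absorbed into our line. So different disturbances are caused by descendants of different rivals present at time $v$.

We first give a crude bound. Call an integer $z\ge v^4$ {\it safe} if two conditions hold. First, both $[z/4,z/2]$ and $[-z/2,-z/4]$ contain a host at time $2v$. Second, no path of either flow that starts at time $v$ and visits $[-z,z]$ before time $2v$ has diameter more than $z/10$ during $[v,2v]$. If $z$ is safe, the ancestors of those two hosts keep the flanks inside $[-0.6z,0.6z]$. Hence $N_v\le2z$ and $\Gamma_v\le2z$.

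Since $\rho_1(2v)\ge1/v\ge z^{-1/4}$, Lemma \ref{local} with $L=\sqrt z$ and (\ref{disp}) show that $z$ is unsafe with probability at most $C\exp\{-cz^{1/4}\}$. Therefore
\begin{equation}\label{crude}
\bE[(N_v+\Gamma_v+1)^n]\le C_nv^{4n},\qquad n\ge1.
\end{equation}

Now apply Lemma \ref{good} with $t$ defined by $v=t^{1+\eta/2}$, so that $[v,2v]\subset[S,T]$. When (i)--(iv) hold, we have $\Gamma_v\le C\sqrt v\log^4v$, and $N_v$ is at most the number of other rivals within $\sqrt v\log^5v$ of the origin at time $v$. So this event contributes at most $2R(v)$ to the first expectation, and at most $v^{\theta+o(1)}R(v)$ to the second. Its complement has probability at most $t^{-b}$, where $b$ is arbitrary. By (\ref{crude}) and the Cauchy--Schwarz inequality, the contribution of the complement is $O(v^{-\theta-\delta})$ if $b$ is large enough. The lemma follows from Proposition \ref{crit}.
\end{proof}

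\begin{Theo}\label{exact}
Suppose that $H(t)$ holds for some $t\ge t_0$. Then for every $j\ge2$ the limits
\[
C_j:=\lim_{t\to\infty}t^\theta\rho_j(t),\qquad C_{j,m}:=\lim_{t\to\infty}t^\theta\rho_{j,m}(t)
\]
exist, and $C_j=\sum_mC_{j,m}<\infty$.
\end{Theo}

\begin{proof}
Fix $j\ge2$ and a set $M$ of positive integers. Let $B_s$ be the event that the origin holds, at time $s$, a particle of species $j$ with mass in $M$. On $B_s$ let $g_s$ be the pair of distances from the origin to the flanks. Take $Q$ and $V$ from Lemma \ref{cone} for the rates $(1,\lambda,1)$. We claim that, for large $s$ and all $t>s$,
\begin{equation}\label{compare}
\Big|\bP\{B_t\}-\bE\big[Q(g_s,t-s);B_s\big]\Big|\le Cs^{-\delta/2}t^{-\theta},
\end{equation}
where $C$ does not depend on $s$, $t$ or $M$.

Call a rival at time $s$ {\it free} if the three paths started from it and from its flanks do not meet during $[s,t]$. The expectation in (\ref{compare}) is the density of free rivals of species $j$ with mass in $M$. A rival that is not disturbed during $(s,t]$ is alive at time $t$ if and only if it is free. In that case it has merged with no other particle. So the left side of (\ref{compare}) is at most the sum of the densities of
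\begin{enumerate}[(a)]
\item rivals at time $t$ with an ancestor that was disturbed during $(s,t]$;
\item free rivals at time $s$ that are disturbed during $(s,t]$.
\end{enumerate}

In case (a) let $u$ be the time of the last disturbance. The paths started at time $u$ from the rival and its flanks do not meet by time $t$. In case (b) let $u$ be the time of the first disturbance. The paths that carried the rival and its flanks just before $u$ do not meet by time $t$. In both cases $u\in(v,2v]$ for exactly one $v\in\{s,2s,4s,\dots\}$. Then $u$ is a disturbance time of a line started at time $v$, and within each case distinct rivals give distinct lines. If this line starts at the origin, the three paths have total gap at most $\Gamma_v+1$ at time $u$.

We sum over all disturbance times of the line in $(v,2v]$. These are stopping times, so the strong Markov property and Lemma \ref{cone} apply at each of them. By Lemma \ref{dist}, a given $v\le t/4$ contributes at most
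\[
Ct^{-\theta}\,\bE\big[N_v(\Gamma_v+1)^{2\theta}\big]\le Ct^{-\theta}v^{-\delta/2}.
\]
A given $v\in(t/4,t)$ contributes at most $2\bE[N_v]$, which obeys the same bound. Summing over $v$ proves (\ref{compare}).

Since $|g_s|\le\Gamma_s$ has all moments, Lemma \ref{cone} and dominated convergence give
\[
\lim_{t\to\infty}t^\theta\,\bE\big[Q(g_s,t-s);B_s\big]=\bE[V(g_s);B_s]<\infty .
\]
By (\ref{compare}), every limit point of $t^\theta\bP\{B_t\}$ is within $Cs^{-\delta/2}$ of this number. Letting $s\to\infty$, we see that $t^\theta\bP\{B_t\}$ has a finite limit. This gives $C_j$ and $C_{j,m}$.

Finally take $M=\{n+1,n+2,\dots\}$. For fixed $s$ we have $\bE[V(g_s);B_s]\to0$ as $n\to\infty$. Hence $0\le C_j-\sum_mC_{j,m}\le Cs^{-\delta/2}$ for every large $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{first}, $\rho_1(t)\sim(\pi t)^{-1/2}$, and $H(t)$ holds with $\eta=1/10$ for all large $t$. So Theorem \ref{exact} applies with $\theta=3/2$. To see that $C_j>0$, let all particles follow the $1$-arrows. A particle started at $0$ meets no other particle as long as the paths from $-1$, $0$ and $1$ stay apart. Thus $\rho_j(t)\ge p_jQ((1,1),t)$, and $C_j\ge p_jV((1,1))>0$.
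\end{proof}

\section{Unequal jump rates}

We now take $q=2$, $p_1=p$ and $p_2=1-p$, and let $\lambda>0$ be arbitrary. There is no longer a common tree of mergers, but the process is monotone in $p$.

\begin{Theo}\label{unequal}
For every $\lambda>0$ there is $p_*(\lambda)\in(0,1)$ with the following properties.
\begin{enumerate}[(i)]
\item If $p_*(\lambda)<p<1$, then $\rho_1(t)\sim(\pi t)^{-1/2}$ and $\rho_2(t)\sim C_2t^{-\theta(\lambda)}$ for some $0<C_2<\infty$. The mass distribution $(\rho_{2,m}(t)/\rho_2(t))_{m\ge1}$ converges to a probability distribution.
\item If $0<p\le p_*(\lambda)$, then $\rho_2(t)=t^{-1/2+o(1)}$ along any sequence of times tending to infinity on which $\rho_1(t)\ge t^{-1/2}/\log t$.
\end{enumerate}
Moreover, $p_*(1)=1/2$ and $p_*(\lambda)+p_*(1/\lambda)\ge1$.
\end{Theo}

\begin{proof}
Let $I$ be the set of $p\in(0,1)$ for which $H(t)$ holds for some $\eta\in(0,1/10]$ and some $t\ge t_0(\eta,\lambda)$.

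Order the states of a site by rival $<$ empty $<$ host. Every arrow acts on configurations as a non-decreasing map. So $\rho_1(t)$ is non-decreasing and $\rho_2(t)$ is non-increasing in $p$. Hence $p\in I$ implies $[p,1)\subset I$.

By Lemma \ref{local}, both densities are continuous in $p\in[0,1]$ for fixed $t$. Both inequalities in (\ref{H}) are strict for large $t$ when $p\in I$, by Proposition \ref{crit}, and when $p=1$, by (\ref{dens}). So $I$ is open and non-empty. Thus $I=(p_*(\lambda),1)$ for some $p_*(\lambda)<1$.

Assertion (i) follows from Proposition \ref{crit} and Theorem \ref{exact}, once we know that $C_2>0$. A rival started at $x$ is alive at time $t$ if
\[
\phi^1_{0,u}(x-1)<\phi^2_{0,u}(x)<\phi^1_{0,u}(x+1)\qquad\text{for all }u\le t.
\]
Two such rivals that start at distance at least $2$ are separated by a path of $\phi^1$, so they do not merge. Therefore $\rho_2(t)\ge\frac12(1-p)Q((1,1),t)$, and $C_2>0$.

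If $p\notin I$, then for each $\eta$ the property $H(t)$ fails at all large times. Since $\rho_2(t)\le d(\lambda t)$, this gives (ii).

Exchanging the species and rescaling time, we see from (i) that $\rho_1(t)=o(t^{-1/2})$ whenever $1-p>p_*(1/\lambda)$. No such $p$ belongs to $I$. Hence $p_*(\lambda)\ge1-p_*(1/\lambda)>0$. In particular $p_*(1)\ge1/2$, and equality follows from Proposition \ref{first}.
\end{proof}

\begin{Rem}
Theorem \ref{unequal} determines both densities for all $p$ outside the closed interval $[1-p_*(1/\lambda),\,p_*(\lambda)]$. For $\lambda=1$ this interval is the single point $1/2$, which is covered by Proposition \ref{first}. We have not proved that it is a single point when $\lambda\ne1$.
\end{Rem}

\end{document}
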